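\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\begin{document}

\title{The Stein Exponent for Gaussian Measurements is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study testing between two centered bosonic Gaussian states when all copies
are measured jointly by a Gaussian measurement. Under certain conditions on the
states, the optimal Stein exponent is known to be given by a single-letter
formula. We show that no such formula holds in general. There is a pair of
six-mode states for which a measurement of two copies gives a larger exponent
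than any measurement of one copy. Moreover, no algorithm can approximate the
exponent within a fixed additive error, given the two rational covariance
matrices. The same is true of the Chernoff exponent. These results hold even if
one state is a product of thermal states and the other is a mixture of coherent
states. The proof shows that, uniformly in the number of copies, the choice of
the best Gaussian measurement reproduces an optimization over second moments of
unitary matrices, to which the theorem $\mathrm{MIP}^*=\mathrm{RE}$ applies.
\end{abstract}

\tableofcontents

\section{Main Results}

\subsection{Introduction}

We begin with the classical problem of testing between two probability
densities $p$ and $q$ from $n$ independent observations. If the error of the
first kind is kept below a fixed level, the best error of the second kind
decays exponentially in $n$, at a rate given by the relative entropy
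$D(p\|q)$. This is Stein's lemma. For the sum of the two errors, the rate is
the Chernoff information $C(p,q)$. Here
\begin{equation}\label{classical}
D(p\|q)=\int p\log\frac pq,\qquad
C(p,q)=\max_{0\le s\le1}\Big(-\log\int p^sq^{1-s}\Big).
\end{equation}
Both are \emph{single-letter} expressions: they involve the law of one
observation only.

The quantum analogs, where an arbitrary joint measurement of $n$ copies of a
state is allowed, were found in \cite{HP}, \cite{ON} and in \cite{NS},
\cite{Aud}. They are again single-letter, and for Gaussian states the relevant
divergences are explicit functions of the first two moments (cf. \cite{SLW} and
references therein). If the class of measurements is restricted, one obtains
instead a \emph{regularized} expression, that is, a limit of optimization
problems over a growing number of copies \cite{BHLP}. The question then is
whether this limit can be evaluated.

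For bosonic systems the most natural restricted class consists of the Gaussian
measurements, which are built from linear optics, squeezing and homodyne
detection \cite{Wee}. Their power for discriminating Gaussian states has
recently been studied in \cite{TLGA} and \cite{GRTAL}. In the second paper,
which is the closest to ours, Girardi, Rizzo, Turner, Adesso and Lami obtain a
single-letter formula for the Stein exponent for many pairs of states. It has
one term for the first moments and one for the second moments. For these pairs,
joint measurements help only by decoupling the two terms, so they give no gain
if the states are centered. The formula rests on sufficient conditions for
additivity of the second moment term. This leaves open whether that term is
always additive, and more generally whether there is a formula for the exponent
which covers all pairs of Gaussian states.

We answer both questions in the negative. Additivity fails for six modes, and
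the exponent is not computable. The second statement excludes every expression
which can be evaluated numerically with a guaranteed error, whatever the number
of letters.

Undecidability enters through the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji,
Natarajan, Vidick, Wright and Yuen \cite{JNVWY}. The link between problems of
this type and second moments of unitary matrices goes back to Kirchberg
\cite{Kir}; see also \cite{DJ} and \cite{MR}. Our contribution is to realize
these moments in the Gaussian testing problem, with the number of copies in the
role of the matrix size.

\subsection{Gaussian states}

An $m$-mode system has canonical observables
$\mathbf R=(Q_1,P_1,\dots,Q_m,P_m)'$ with
$[\mathbf R_j,\mathbf R_k]=i\Omega_{jk}\mathbf 1$, where a prime denotes the
transpose and
\[
\Omega=\bigoplus_{k=1}^m\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
A \emph{covariance matrix} is a real symmetric $2m\times2m$ matrix $V$ with
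$V+i\Omega\ge0$. It is positive definite, and it determines a centered Gaussian
state $\rho_V$ by
\[
\Tr\rho_V\exp(ix'\mathbf R)=\exp(-x'Vx/4),\qquad x\in\mathbb R^{2m}.
\]
For one mode, $V=aI$ with $a>1$ gives a thermal state. If $V\ge I$, then
$\rho_V$ is a mixture of coherent states; in particular it is neither squeezed
nor entangled \cite{Wee}.

For any matrix $X$ we write $X^{(n)}=X\otimes I_n$. With a suitable order of
the coordinates, $n$ copies of the system have commutation matrix
$\Omega^{(n)}$, and $\rho_V^{\otimes n}$ has covariance matrix $V^{(n)}$.

\subsection{Gaussian measurements}

A Gaussian measurement of $n$ copies, with outcome in $\mathbb R^k$, is
specified by a real $2mn\times k$ matrix $K$ and a real symmetric $k\times k$
matrix $\mu$ such that
\begin{equation}\label{meas}
\mu\pm iK'\Omega^{(n)}K\ge0
\end{equation}
(cf. \cite{Hol}). In the state $\rho_V^{\otimes n}$ its outcome, multiplied by
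$\sqrt2$, has the normal law
\begin{equation}\label{outcome}
N_k\big(0,\,K'V^{(n)}K+\mu\big).
\end{equation}
We assume $K'K+\mu>0$, which only removes components of the outcome that vanish
in every state. Homodyne detection has $\mu=0$, and heterodyne detection has
$K=\mu=I$. Often only the case $K=I$ is admitted. This does not change any of
the exponents below, as noted after Lemma \ref{lem-S}.

The outcome may be processed by an arbitrary classical test. Protocols which
select later measurements as nonlinear functions of earlier outcomes are not
Gaussian measurements, and are not considered here.

\subsection{The asymptotic setup}

Let $V,W$ be covariance matrices for the same number of modes. For a given
measurement, let $p$ and $q$ be the densities of (\ref{outcome}) under $V$ and
$W$. Define
\[
D_n(V,W)=\frac1n\sup D(p\|q),\qquad C_n(V,W)=\frac1n\sup C(p,q),
\]
where the suprema extend over all Gaussian measurements of $n$ copies, and set
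\[
D_\infty(V,W)=\sup_nD_n(V,W),\qquad C_\infty(V,W)=\sup_nC_n(V,W).
\]
Consider tests of $\rho_V^{\otimes n}$ against $\rho_W^{\otimes n}$ based on a
Gaussian measurement. Let $\beta_n(\varepsilon)$ be the infimum of the error of
the second kind at level $\varepsilon$, and let $e_n$ be the infimum of the sum
of the two errors.

\begin{proposition}\label{prop-oper}
We have $D_n\to D_\infty$ and $C_n\to C_\infty$, both limits are finite, and
for every $\varepsilon\in(0,1)$
\[
-\frac1n\log\beta_n(\varepsilon)\to D_\infty(V,W),\qquad
-\frac1n\log e_n\to C_\infty(V,W).
\]
\end{proposition}

Thus $D_\infty$ and $C_\infty$ are the Stein and Chernoff exponents for Gaussian
measurements. The argument is standard and is given in the Appendix. Additivity
for centered states would mean $D_n=D_1$ for all $n$.

\subsection{Main theorems}

Call $(V,W)$ an \emph{elementary pair} if both matrices are rational,
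$V\ge I$, and $\rho_W$ is a tensor product of one-mode thermal states.

\begin{theorem}\label{thm-six}
There is an elementary pair $(V,W)$ on six modes such that
\[
D_2(V,W)>D_1(V,W)\quad\text{and}\quad C_2(V,W)>C_1(V,W).
\]
\end{theorem}

\begin{theorem}\label{thm-halt}
There is an algorithm which assigns to every Turing machine $\mathsf M$ an
elementary pair $(V,W)$ and a rational number $r$ such that:
\newline(i) if $\mathsf M$ halts on the empty input, then
$D_\infty(V,W)\ge r+1$ and $4C_\infty(V,W)\ge r+1$;
\newline(ii) otherwise $D_\infty(V,W)\le r$ and $4C_\infty(V,W)\le r$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\delta>0$ be arbitrary.
\newline(i) No algorithm computes $D_\infty(V,W)$ within additive error
$\delta$ for all elementary pairs. The same holds for $C_\infty(V,W)$.
\newline(ii) There is no computable function $N(V,W)$ such that, for all
elementary pairs,
\[
\max_{n\le N(V,W)}D_n(V,W)\ge D_\infty(V,W)-\delta .
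\]
In particular, no fixed number of jointly measured copies suffices for all
pairs.
\end{corollary}

The number of modes in Theorem \ref{thm-halt} depends on $\mathsf M$. We make
no claim about computability for a fixed number of modes.

Both theorems follow from one approximation result. Write $\tau=n^{-1}\Tr$ for
the normalized trace on $n\times n$ matrices. For a complex symmetric
$m\times m$ matrix $c=(c_{kl})$ define
\begin{equation}\label{nu}
\nu_n(c)=\max\ \re\sum_{k,l=1}^mc_{kl}\,\tau(Z_kZ_l),\qquad
\nu_\infty(c)=\sup_n\nu_n(c),
\end{equation}
where the maximum extends over $n\times n$ unitary matrices $Z_1,\dots,Z_m$
with $Z_k'=Z_k$.

\begin{theorem}\label{thm-embed}
Given a symmetric $m\times m$ matrix $c$ over $\mathbb Q+i\mathbb Q$ and a
rational $\varepsilon>0$, one can compute an elementary pair $(V,W)$ on $2m$
modes and rational numbers $\alpha>0$ and $\theta$ such that, for all $n\ge1$,
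\begin{align*}
|\alpha D_n(V,W)-\theta-\nu_n(c)|&\le\varepsilon,\\
|4\alpha C_n(V,W)-\theta-\nu_n(c)|&\le\varepsilon .
\end{align*}
\end{theorem}

Since the error is uniform in $n$, these inequalities also hold for $n=\infty$.
Theorem \ref{thm-embed} is proved in Subsection \ref{sub-embed}, Theorem
\ref{thm-six} in Subsection \ref{sub-six}, and Theorem \ref{thm-halt} with its
corollary in Subsection \ref{sub-halt}.

\paragraph{Further notation.}
The operator norm of a matrix is $\|X\|$, its Hilbert--Schmidt norm is
$\|X\|_2$, and $\|X\|_\tau=\tau(X^*X)^{1/2}$. A bar denotes entrywise complex
conjugation. We set $|c|_1=\sum_{k,l}|c_{kl}|$.

\section{Reduction to a quadratic problem}

\subsection{Measurements in terms of matrices}

For a real antisymmetric matrix $T$ with $\|T\|\le1$ we have $I+iT\ge0$. Let
$\cS(T)$ be the set of real symmetric $S\ge0$ with
\begin{equation}\label{Sdef}
\big\|(I+iT)^{1/2}S(I+iT)^{1/2}\big\|\le1 .
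\end{equation}
If $S=RR'$ with $R$ real, then (\ref{Sdef}) is equivalent to
\begin{equation}\label{Rdef}
R'(I+iT)R\le I .
\end{equation}
Taking real parts gives $R'R\le I$, and hence $S\le I$. So $\cS(T)$ is compact.
It is also convex and contains $I/2$. Therefore its elements with $0<S<I$ are
dense in it.

For a pair $(V,W)$ define
\begin{equation}\label{TW}
T_W=W^{-1/2}\,\Omega\,W^{-1/2},\qquad \Theta=W^{-1/2}VW^{-1/2}-I .
\end{equation}
The relations $W\pm i\Omega\ge0$ give $\|T_W\|\le1$.

\begin{lemma}\label{lem-S}
For every Gaussian measurement of $n$ copies there is a real matrix $R$ with
$S=RR'\in\cS(T_W^{(n)})$ such that, after an invertible linear transformation
of the outcome, its laws under $V$ and $W$ are
\begin{equation}\label{canon}
N(0,I+X)\quad\text{and}\quad N(0,I),\qquad X=R'\Theta^{(n)}R .
\end{equation}
Every $S\in\cS(T_W^{(n)})$ arises in this way.
\end{lemma}

\begin{proof}
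Omit the superscript $(n)$. Set $\Sigma=K'WK+\mu$ and
$R=W^{1/2}K\Sigma^{-1/2}$. Multiplying the outcome by $\Sigma^{-1/2}$ gives
(\ref{canon}). By (\ref{meas}),
\[
R'(I+iT_W)R=\Sigma^{-1/2}\big(K'WK+iK'\Omega K\big)\Sigma^{-1/2}\le I .
\]
Conversely, given $S$, put $R=S^{1/2}$, $K=W^{-1/2}R$ and $\mu=I-R'R$. Then
(\ref{meas}) follows from (\ref{Rdef}) and its complex conjugate, and
$\Sigma=I$.
\end{proof}

If $S$ is invertible, then so is the matrix $K$ just constructed, and a linear
transformation of the outcome makes it the identity. Since such $S$ are dense,
measurements with $K=I$ give the same values of $D_n$ and $C_n$.

\subsection{Relative entropy and the Hilbert--Schmidt norm}

For a real symmetric matrix $\Gamma$ of the same size as $T$, define
\begin{equation}\label{Fdef}
F_n(T,\Gamma)=\frac1n\max_{S\in\cS(T^{(n)})}
\Tr S\,\Gamma^{(n)}S\,\Gamma^{(n)} .
\end{equation}
The trace equals $\|R'\Gamma^{(n)}R\|_2^2$ when $S=RR'$. Hence
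$F_n(T,\cdot)^{1/2}$ is a seminorm, and it is bounded by $\|\cdot\|_2$. In
particular
\begin{equation}\label{Flip}
F_n(T,\Gamma)\le\|\Gamma\|_2^2,\qquad
|F_n(T,\Gamma)-F_n(T,\tilde\Gamma)|\le
\|\Gamma-\tilde\Gamma\|_2\big(\|\Gamma\|_2+\|\tilde\Gamma\|_2\big).
\end{equation}
For nearby states, both exponents are determined by $F_n$ up to a relative
error which does not depend on $n$.

\begin{lemma}\label{lem-quad}
If $\|\Theta\|\le\eta\le1/4$, then both $4D_n(V,W)$ and $16C_n(V,W)$ differ from
$F_n(T_W,\Theta)$ by at most $4\eta F_n(T_W,\Theta)$.
\end{lemma}

\begin{proof}
Let $x_j$ be the eigenvalues of $X$ in (\ref{canon}). Then $|x_j|\le\eta$, and
for the two normal densities
\begin{align}
D(p\|q)&=\frac12\sum_j\big(x_j-\log(1+x_j)\big),\label{KL}\\
-\log\int p^sq^{1-s}&=\frac12\sum_j
\big(\log(1+(1-s)x_j)-(1-s)\log(1+x_j)\big).\label{Ch}
\end{align}
By Taylor's formula, the $j$-th summand in (\ref{KL}) equals
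$x_j^2/(2(1+\zeta)^2)$ for some $|\zeta|\le\eta$. By the remainder formula for
linear interpolation, the $j$-th summand in (\ref{Ch}) equals
$s(1-s)x_j^2/(2(1+\zeta)^2)$ for some $|\zeta|\le\eta$. In both cases
$|(1+\zeta)^{-2}-1|\le4\eta$. Thus $4D(p\|q)$ and $16C(p,q)$ lie between
$(1-4\eta)\|X\|_2^2$ and $(1+4\eta)\|X\|_2^2$. Take suprema and apply Lemma
\ref{lem-S}.
\end{proof}

\begin{lemma}\label{lem-T}
For real antisymmetric contractions $T_1,T_2$ we have
\[
|F_n(T_1,\Gamma)-F_n(T_2,\Gamma)|\le2\|T_1-T_2\|\,\|\Gamma\|_2^2 .
\]
\end{lemma}

\begin{proof}
Set $\delta=\|T_1-T_2\|$. If $S=RR'\in\cS(T_1^{(n)})$, then $\|R\|\le1$ and
(\ref{Rdef}) give $R'(I+iT_2^{(n)})R\le(1+\delta)I$. So
$S/(1+\delta)\in\cS(T_2^{(n)})$, and
\[
F_n(T_2,\Gamma)\ge(1+\delta)^{-2}F_n(T_1,\Gamma)
\ge F_n(T_1,\Gamma)-2\delta\|\Gamma\|_2^2 .
\]
Now exchange $T_1$ and $T_2$.
\end{proof}

\subsection{Cold and hot modes}

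From now on the system has $2m$ modes, and $\Omega$ denotes the commutation
matrix of $m$ modes. Under $W$, the first $m$ modes will be close to the vacuum
and the other $m$ will be at high temperature. The matrix $T_W$ is then close to
\[
T_0=\Omega\oplus0\qquad\text{on }\mathbb R^{2m}\oplus\mathbb R^{2m}.
\]
The zero block expresses that the hot modes behave like classical variables.

\begin{proposition}\label{prop-ideal}
Let $\Gamma$ be a rational symmetric $4m\times4m$ matrix, and let $\eta,t>0$ be
rational with $t\|\Gamma\|_2\le\eta\le1/4$. Set
\[
W=(1+\eta)^2I_{2m}\oplus\eta^{-2}I_{2m},\qquad
V=W^{1/2}(I+t\Gamma)W^{1/2}.
\]
Then $(V,W)$ is an elementary pair, and for every $n$ both $4t^{-2}D_n(V,W)$ and
$16t^{-2}C_n(V,W)$ differ from $F_n(T_0,\Gamma)$ by at most
$8\eta\|\Gamma\|_2^2$.
\end{proposition}

\begin{proof}
Both matrices are rational, and $V\ge(1-\eta)(1+\eta)^2I\ge I$. We have
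$\Theta=t\Gamma$ and $T_W=(1+\eta)^{-2}\Omega\oplus\eta^2\Omega$, so that
$\|T_W-T_0\|\le2\eta$. In view of (\ref{Flip}), Lemmas \ref{lem-quad} and
\ref{lem-T} each contribute an error of at most $4\eta\|\Gamma\|_2^2$.
\end{proof}

For $T_0$, the maximum in (\ref{Fdef}) can be restricted to a simple family.

\begin{lemma}\label{lem-pure}
The value $F_n(T_0,\Gamma)$ is unchanged if $S$ ranges over the matrices
\begin{equation}\label{SZ}
S=\tfrac12(I+\cZ)\oplus I,
\end{equation}
where $\cZ$ is real symmetric, $\|\cZ\|\le1$ and
$\cZ\Omega^{(n)}=-\Omega^{(n)}\cZ$.
\end{lemma}

\begin{proof}
Omit the superscript $(n)$. The matrix $\Pi=(I+i\Omega)/2$ is an orthogonal
projection, and anticommutation gives $\Pi\cZ\Pi=0$. Hence
\[
(I+i\Omega)^{1/2}\,\tfrac12(I+\cZ)\,(I+i\Omega)^{1/2}=\Pi,
\]
so every matrix (\ref{SZ}) belongs to $\cS(T_0)$.

If $0\le S\le\tilde S$, then
$\Tr S\Gamma S\Gamma\le\Tr\tilde S\Gamma S\Gamma\le\Tr\tilde S\Gamma\tilde S\Gamma$.
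By density it therefore suffices to bound each $S\in\cS(T_0)$ with $0<S<I$ from
above by a matrix (\ref{SZ}). Set $\gamma=S^{-1}-I>0$. Then (\ref{Rdef}) gives
$\gamma\pm iT_0\ge0$. Write $\gamma$ in $2\times2$ block form and let
$\gamma_1=\gamma_{11}-\gamma_{12}\gamma_{22}^{-1}\gamma_{21}$. Taking Schur
complements yields
\[
\gamma\ge\gamma_1\oplus0,\qquad\gamma_1+i\Omega\ge0 .
\]
By Williamson's theorem (cf. \cite{Wee}), the covariance matrix $\gamma_1$ has
the form $LEL'$ with $L$ symplectic and $E\ge I$ diagonal. Thus
$\gamma_1\ge\gamma_0:=LL'$, and $\Omega'\gamma_0\Omega=\gamma_0^{-1}$. The
symmetric contraction $\cZ=(I-\gamma_0)(I+\gamma_0)^{-1}$ then satisfies
$\Omega'\cZ\Omega=-\cZ$, and
\[
S=(I+\gamma)^{-1}\le(I+\gamma_0)^{-1}\oplus I=\tfrac12(I+\cZ)\oplus I .
\qedhere
\]
\end{proof}

\section{Unitary moments in the testing problem}

\subsection{The perturbation}

Fix a complex symmetric $m\times m$ matrix $c$. Choose a complex symmetric
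matrix $B=(b_{kl})$ with $b_{kl}^2=c_{kl}$, so that $\|B\|_2^2=|c|_1$. For
$\Lambda>0$ set
\[
A=\operatorname{diag}(a_1,\dots,a_m),\qquad a_k=k\Lambda .
\]
Identify $\mathbb R^{2m}$ with $\mathbb C^m$, by taking the two coordinates of
each mode as real and imaginary part. Then $\Omega$ acts as multiplication by
$-i$, and the real linear map
\[
\Delta u=Au+\overline{Bu}
\]
is symmetric on $\mathbb R^{2m}$. Choose an integer $\kappa>\|\Delta\|^2$ and
define the real symmetric matrices
\begin{equation}\label{Gamma}
H=\Big(\frac{\kappa I-\Delta^2}2\Big)^{1/2},\qquad
\Gamma=\begin{pmatrix}\Delta&H\\H&0\end{pmatrix}.
\end{equation}
The large matrix $A$ forces a good measurement to treat the $m$ cold modes
separately, while leaving it free to mix the $n$ copies of each of them. The
matrix $B$ rewards the relative positions of these $m$ measurements. The
coupling $H$ to the hot modes cancels a term which is linear in $\cZ$.

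For a complex $mn\times mn$ matrix $Z$ put
\[
G(Z)=\frac1n\Tr ZA^{(n)}Z^*A^{(n)}-\Tr A^2
+\frac1n\re\Tr ZB^{(n)}ZB^{(n)},
\]
and let $G_n$ be the maximum of $G(Z)$ subject to $Z'=Z$ and $\|Z\|\le1$.

\begin{lemma}\label{lem-G}
For every $n$ we have $2F_n(T_0,\Gamma)=2\kappa m-|c|_1+G_n$.
\end{lemma}

\begin{proof}
Let $S$ be of the form (\ref{SZ}). Omitting the superscript $(n)$ in this
display, we have
\[
\Tr S\Gamma S\Gamma=\tfrac14\Tr\Delta^2+\tfrac14\Tr\cZ\Delta\cZ\Delta
+\Tr H^2+\Tr\cZ\big(\tfrac12\Delta^2+H^2\big).
\]
The last term is $\frac\kappa2\Tr\cZ$. It vanishes because $\cZ$ anticommutes
with an invertible matrix. Since $\Tr H^2=\kappa m-\frac12\Tr\Delta^2$ for one
copy, we obtain
\begin{equation}\label{Fexp}
\frac1n\Tr S\,\Gamma^{(n)}S\,\Gamma^{(n)}
=\kappa m-\frac14\Tr\Delta^2+\frac1{4n}\Tr\big(\cZ\Delta^{(n)}\big)^2 .
\end{equation}

On $\mathbb C^{mn}$, the real linear maps which anticommute with $\Omega^{(n)}$
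are the antilinear maps $\cZ u=Z\bar u$. Such a map is symmetric if and only if
$Z'=Z$, and $\|\cZ\|=\|Z\|$. We have
\[
\cZ\Delta^{(n)}u=ZA^{(n)}\bar u+ZB^{(n)}u .
\]
As $\bar Z=Z^*$, the complex linear part of $(\cZ\Delta^{(n)})^2$ is
$ZA^{(n)}Z^*A^{(n)}+ZB^{(n)}ZB^{(n)}$. The real trace of an antilinear map is
zero, and that of a complex linear map is twice the real part of its complex
trace. Hence
\[
\frac1n\Tr\big(\cZ\Delta^{(n)}\big)^2=2G(Z)+2\Tr A^2 .
\]
In the same way $\Tr\Delta^2=2\Tr A^2+2|c|_1$. Insert both relations into
(\ref{Fexp}) and apply Lemma \ref{lem-pure}.
\end{proof}

\subsection{Approximation by block diagonal unitaries}\label{sub-embed}

\begin{lemma}\label{lem-block}
For every $n$ we have
$\nu_n(c)\le G_n\le\nu_n(c)+4|c|_1^2/\Lambda^2$.
\end{lemma}

\begin{proof}
Let $U=Z_1\oplus\dots\oplus Z_m$ with symmetric $n\times n$ unitaries $Z_k$.
Then $U$ commutes with $A^{(n)}$, and so
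\begin{equation}\label{GU}
G(U)=\frac1n\re\Tr UB^{(n)}UB^{(n)}=\re\sum_{k,l}c_{kl}\,\tau(Z_kZ_l).
\end{equation}
This proves the lower bound.

Now let $Z$ be any symmetric contraction, with $n\times n$ blocks $Z_{kl}$. Put
\[
d_k=n-\sum_l\|Z_{kl}\|_2^2\ge0,\qquad f=\sum_{k\ne l}\|Z_{kl}\|_2^2 .
\]
Using $\|Z_{kl}\|_2=\|Z_{lk}\|_2$, we find
\begin{align}
n\Tr A^2-\Tr ZA^{(n)}Z^*A^{(n)}
&=\sum_ka_k^2d_k+\frac12\sum_{k,l}(a_k-a_l)^2\|Z_{kl}\|_2^2\nonumber\\
&\ge\Lambda^2\Big(\sum_kd_k+\frac f2\Big).\label{loss}
\end{align}
Each $Z_{kk}$ is a complex symmetric contraction. By the Takagi factorization
(\cite{HJ}, Corollary 4.4.4) it can be written $Y_kE_kY_k'$, where $Y_k$ is
unitary and $E_k$ is diagonal with entries in $[0,1]$. Then $Z_k=Y_kY_k'$ is a
symmetric unitary. Since $(1-x)^2\le1-x^2$ on $[0,1]$, it satisfies
\[
\|Z_{kk}-Z_k\|_2^2\le n-\|Z_{kk}\|_2^2=d_k+\sum_{l\ne k}\|Z_{kl}\|_2^2 .
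\]
Let $U=Z_1\oplus\dots\oplus Z_m$ and $\delta=n^{-1/2}\|Z-U\|_2$. Then
$n\delta^2\le\sum_kd_k+2f$, so (\ref{loss}) is at least $n\Lambda^2\delta^2/4$.
On the other hand, by the Cauchy--Schwarz inequality,
\[
\big|\Tr ZB^{(n)}ZB^{(n)}-\Tr UB^{(n)}UB^{(n)}\big|
\le2\|Z-U\|_2\,\|B\|\,\|B^{(n)}\|_2\le2n\delta|c|_1 .
\]
Together with (\ref{GU}) this gives
\[
G(Z)\le\nu_n(c)+2\delta|c|_1-\frac{\Lambda^2\delta^2}4
\le\nu_n(c)+\frac{4|c|_1^2}{\Lambda^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-embed}]
Choose an integer $\Lambda\ge1$ with $4|c|_1^2/\Lambda^2\le\varepsilon/4$, form
$\Gamma$ as in (\ref{Gamma}), and choose a rational $\theta$ within
$\varepsilon/4$ of $2\kappa m-|c|_1$. Lemmas \ref{lem-G} and \ref{lem-block}
give
\[
|2F_n(T_0,\Gamma)-\theta-\nu_n(c)|\le\varepsilon/2\qquad\text{for all }n .
\]
The entries of $\Gamma$ are algebraic numbers which can be computed to any
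precision. By (\ref{Flip}) we can therefore find a rational symmetric
$\tilde\Gamma$ with
$|F_n(T_0,\tilde\Gamma)-F_n(T_0,\Gamma)|\le\varepsilon/8$ for all $n$. Choose
positive rationals $\eta\le1/4$ and $t$ with
$8\eta\|\tilde\Gamma\|_2^2\le\varepsilon/8$ and $t\|\tilde\Gamma\|_2\le\eta$.
Let $(V,W)$ be the pair of Proposition \ref{prop-ideal} for $\tilde\Gamma$, and
put $\alpha=8/t^2$. Then $\alpha D_n$ and $4\alpha C_n$ are within
$\varepsilon/4$ of $2F_n(T_0,\tilde\Gamma)$, hence within $\varepsilon/2$ of
$2F_n(T_0,\Gamma)$. None of these choices depends on $n$.
\end{proof}

\subsection{Failure of additivity}\label{sub-six}

The example rests on a familiar fact: three unit vectors in the plane can sum
to zero, while three signs cannot.

\begin{proof}[Proof of Theorem \ref{thm-six}]
Take $m=3$, $c_{kk}=1$ and $c_{kl}=-1$ for $k\ne l$. The function maximized in
(\ref{nu}) is then
\begin{equation}\label{tri}
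2\sum_{k=1}^3\re\tau(Z_k^2)-\re\tau\big((Z_1+Z_2+Z_3)^2\big).
\end{equation}
For $n=2$ consider the reflections
\begin{equation}\label{refl}
Z_k=\begin{pmatrix}\cos\phi_k&\sin\phi_k\\\sin\phi_k&-\cos\phi_k\end{pmatrix},
\qquad\phi_k=2\pi k/3 .
\end{equation}
They satisfy $Z_k^2=I$ and $Z_1+Z_2+Z_3=0$, so $\nu_2(c)\ge6$.

For $n=1$ write $Z_k=x_k+iy_k$ with $x_k^2+y_k^2=1$, and set $s=\sum_ky_k^2$.
Then (\ref{tri}) equals
\[
6-4s+\Big(\sum_ky_k\Big)^2-\Big(\sum_kx_k\Big)^2
\le6-s-\Big(\sum_kx_k\Big)^2 .
\]
A sum of three signs has modulus at least one, and $1-|x_k|\le y_k^2$. Hence
$|\sum_kx_k|\ge1-s$. Since $s+\max(1-s,0)^2\ge3/4$, we obtain
$\nu_1(c)\le21/4$.

Theorem \ref{thm-embed} with $\varepsilon=1/4$ now gives an elementary pair on
six modes with $\alpha(D_2-D_1)\ge1/4$ and $4\alpha(C_2-C_1)\ge1/4$.
\end{proof}

The measurement which corresponds to (\ref{refl}) is easy to describe. For
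$k=1,2,3$, the two copies of the $k$-th cold mode are mixed on a beam splitter
with angle $\pi k/3$. Then $Q$ is measured on one output and $P$ on the other.
The hot modes are heterodyned.

\section{Undecidability}

\subsection{Nonlocal games}

A \emph{game} consists of two disjoint finite question sets $J_1,J_2$, a finite
answer set, a rational probability distribution $\pi$ on $J_1\times J_2$, and a
rule which accepts or rejects the answers $(a,b)$ to the questions $(j,k)$. Set
$w(j,k,a,b)=\pi(j,k)$ in case of acceptance and $w(j,k,a,b)=0$ otherwise.

A \emph{tracial strategy} of size $n$ is a family of $n\times n$ matrices
$p_{ja}\ge0$, $j\in J_1\cup J_2$, with $\sum_ap_{ja}=I$ for each $j$. Its value
is
\begin{equation}\label{value}
\sum_{j,k,a,b}w(j,k,a,b)\,\tau(p_{ja}p_{kb}).
\end{equation}
This is the winning probability of two players who share a maximally entangled
state and use the measurements $(p_{ja})_a$ and $(p_{kb}')_b$. We need the
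following form of $\mathrm{MIP}^*=\mathrm{RE}$.

\begin{theorem}[\cite{JNVWY}]\label{thm-mip}
There is an algorithm which assigns a game to every Turing machine $\mathsf M$,
such that:
\newline(i) if $\mathsf M$ halts on the empty input, then some tracial strategy
consisting of projections has value $1$;
\newline(ii) otherwise every tracial strategy has value at most $1/2$.
\end{theorem}

In \cite{JNVWY}, part (ii) is proved for all finite dimensional quantum
strategies. The perfect strategy constructed there for part (i) is finite
dimensional and synchronous. The correlation of such a strategy is a convex
combination of those of tracial strategies consisting of projections
\cite{PSSTW}, and each of these must again be perfect.

\subsection{From games to unitary moments}

We encode a projection by two unitaries which satisfy a linear relation. This
device appears in Musat and R{\o}rdam \cite{MR}. We need it with an error
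estimate.

\begin{lemma}\label{lem-self}
From $\mathsf M$ one can compute a square matrix $h$ over
$\mathbb Q+i\mathbb Q$ such that
\[
\omega(h):=\sup\ \re\sum_{k,l}h_{kl}\,\tau(x_k^*x_l)
\]
is at least $1$ if $\mathsf M$ halts, and at most $5/8$ otherwise. The supremum
extends over all $n$ and all tuples $(x_k)$ of $n\times n$ unitaries.
\end{lemma}

\begin{proof}
Take the game of Theorem \ref{thm-mip}, and let $w_0$ be a positive integer
with $w_0\ge\sum w(j,k,a,b)$. The tuple consists of a unitary $x_0$ and of two
unitaries $u_{ja},v_{ja}$ for every question $j$ and answer $a$. Put
$e_{ja}=(x_0-u_{ja})/2$ and
\begin{align*}
\Phi&=\sum_{j,k,a,b}w(j,k,a,b)\re\tau(e_{ja}^*e_{kb}),\\
\Psi&=\sum_{j,a}\big\|2v_{ja}-(1+i)x_0-(1-i)u_{ja}\big\|_\tau^2
+\sum_j\Big\|\sum_ae_{ja}-x_0\Big\|_\tau^2 .
\end{align*}
Expanding the squares shows that $\Phi-32w_0^2\Psi$ has the form
$\re\sum h_{kl}\tau(x_k^*x_l)$. This defines $h$.

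If $\mathsf M$ halts, take projections $p_{ja}$ with value $1$, and set
$x_0=I$, $u_{ja}=I-2p_{ja}$ and $v_{ja}=I-(1-i)p_{ja}$. These are unitaries with
$\Phi=1$ and $\Psi=0$.

Suppose that $\mathsf M$ does not halt, and consider an arbitrary tuple.
Multiplying all its members from the left by $x_0^*$, we may assume $x_0=I$.
Set $\delta=\Psi^{1/2}$. Fix $j$ and omit it from the notation. The matrix
$\tilde v_a=((1+i)I+(1-i)u_a)/2$ satisfies $\|\tilde v_a\|\le\sqrt2$,
$\|\tilde v_a-v_a\|_\tau\le\delta/2$ and
\[
\tilde v_a^*\tilde v_a=I+\frac{u_a-u_a^*}{2i}.
\]
Since $v_a^*v_a=I$, it follows that
\[
\Big\|\frac{u_a-u_a^*}{2}\Big\|_\tau\le(1+\sqrt2)\frac\delta2\le2\delta .
\]
The Hermitian part $q_a=(e_a+e_a^*)/2$ therefore satisfies $0\le q_a\le I$ and
$\|e_a-q_a\|_\tau\le\delta$. For $\sigma=\sum_aq_a$, the second sum in $\Psi$
gives $\|\sigma-I\|_\tau\le\delta$.

Define $g=\max(\sigma,1)^{-1/2}$ by functional calculus, and put $p_a=gq_ag$.
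Then $p_a\ge0$ and $\sum_ap_a\le I$. Since $1-x^{-1/2}\le(x-1)/2$ for $x\ge1$,
we have $\|g-I\|_\tau\le\delta/2$. Hence $\|p_a-q_a\|_\tau\le\delta$ and
\begin{equation}\label{round}
\|e_a-p_a\|_\tau\le2\delta .
\end{equation}
Do this for every $j$. Adding $I-\sum_ap_{ja}$ to one of the $p_{ja}$ produces a
tracial strategy and does not decrease (\ref{value}). So the expression
(\ref{value}) for the matrices $p_{ja}$ is at most $1/2$. All $e_{ja}$ and
$p_{ja}$ are contractions, and thus (\ref{round}) gives
$|\tau(e_{ja}^*e_{kb})-\tau(p_{ja}p_{kb})|\le4\delta$. Consequently
\[
\Phi-32w_0^2\Psi\le\frac12+4w_0\delta-32w_0^2\delta^2\le\frac58 .\qedhere
\]
\end{proof}

It remains to pass to the symmetric unitaries of (\ref{nu}).

\begin{proposition}\label{prop-nu}
From $\mathsf M$ one can compute a symmetric matrix $c$ over
$\mathbb Q+i\mathbb Q$ and an integer $\ell$ such that
$\nu_\infty(c)\ge\ell+1$ if $\mathsf M$ halts, and
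$\nu_\infty(c)\le\ell+3/4$ otherwise.
\end{proposition}

\begin{proof}
Let $h$ be the matrix of Lemma \ref{lem-self}, of size $d\times d$. Choose a
positive integer $h_0\ge|h|_1$, and set $\tilde h=h+4h_0^2I$ and $\ell=4h_0^2d$.
For two tuples $(x_k)$, $(y_l)$ of unitaries of the same size,
\begin{equation}\label{bil}
\re\sum_{k,l}\tilde h_{kl}\,\tau(x_k^*y_l)
=\ell+\re\sum_{k,l}h_{kl}\,\tau(x_k^*y_l)-2h_0^2\sum_l\|x_l-y_l\|_\tau^2 .
\end{equation}
With $\delta=\max_l\|x_l-y_l\|_\tau$, this is at most
\[
\ell+\omega(h)+h_0\delta-2h_0^2\delta^2\le\ell+\omega(h)+1/8 .
\]
Taking $y_l=x_l$ shows that the supremum of (\ref{bil}) is at least
$\ell+\omega(h)$. By Lemma \ref{lem-self} it now suffices to show that this
supremum equals $\nu_\infty(c)$, where
\[
c=\frac12\begin{pmatrix}0&\tilde h\\\tilde h'&0\end{pmatrix}.
\]
By definition, $\nu_\infty(c)$ is the supremum of
$\re\sum\tilde h_{kl}\tau(X_kY_l)$ over symmetric unitaries $X_k,Y_l$. Each such
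value occurs in (\ref{bil}), with $x_k=X_k^*$ and $y_l=Y_l$. Conversely, given
$x_k$ and $y_l$, the matrices
\[
X_k=\begin{pmatrix}0&x_k^*\\\bar x_k&0\end{pmatrix},\qquad
Y_l=\begin{pmatrix}0&y_l'\\y_l&0\end{pmatrix}
\]
are symmetric unitaries of twice the size, and $\tau(X_kY_l)=\tau(x_k^*y_l)$.
\end{proof}

\subsection{Proof of the undecidability theorem}\label{sub-halt}

Grouping the copies into blocks of size $k$ gives
$D_n(V^{(k)},W^{(k)})=kD_{nk}(V,W)$, and likewise for $C_n$. By Proposition
\ref{prop-oper},
\begin{equation}\label{tensor}
D_\infty(V^{(k)},W^{(k)})=kD_\infty(V,W),\qquad
C_\infty(V^{(k)},W^{(k)})=kC_\infty(V,W).
\end{equation}
If $(V,W)$ is elementary, then so is $(V^{(k)},W^{(k)})$.

\begin{proof}[Proof of Theorem \ref{thm-halt}]
Compute $c$ and $\ell$ from Proposition \ref{prop-nu}, and apply Theorem
\ref{thm-embed} with $\varepsilon=1/16$. For the resulting pair, both
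$\alpha D_\infty$ and $4\alpha C_\infty$ are at least $\theta+\ell+15/16$ if
$\mathsf M$ halts, and at most $\theta+\ell+13/16$ otherwise. Set
\[
k=\lceil8\alpha\rceil,\qquad
r=\frac k\alpha\Big(\theta+\ell+\frac{13}{16}\Big).
\]
By (\ref{tensor}), the pair $(V^{(k)},W^{(k)})$ and the number $r$ have the
required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) By (\ref{tensor}), a further tensor power makes the gaps in Theorem
\ref{thm-halt} larger than $2\delta$, for both $D_\infty$ and $C_\infty$. An
algorithm as in (i) would then decide the halting problem.

(ii) By Lemma \ref{lem-S} and (\ref{KL}),
\[
D_n(V,W)=\frac1{2n}\max_{S\in\cS(T_W^{(n)})}
\Big(\Tr S\Theta^{(n)}-\log\det\big(I+S\Theta^{(n)}\big)\Big).
\]
For rational $V,W$ the feasible set is compact and semialgebraic, with
algebraic coefficients. By the Tarski--Seidenberg procedure one can select a
feasible point in every cube of a fine grid which meets this set. The objective
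has a computable modulus of continuity on $\{0\le S\le I\}$, because the
eigenvalues of $I+S\Theta^{(n)}$ are there at least
$\min(1,\lambda_{\min}(I+\Theta))>0$. Hence $D_n(V,W)$ can be computed to any
precision from $n$, $V$ and $W$. A computable function $N(V,W)$ would therefore
contradict (i) with $2\delta$ in place of $\delta$.
\end{proof}

The last argument also shows that the relation $D_\infty(V,W)>r$ is recursively
enumerable. So deciding it is exactly as hard as the halting problem.

\appendix

\section{Appendix}

\subsection{Error probabilities under Gaussian measurements}

\begin{proof}[Proof of Proposition \ref{prop-oper}]
Fix a measurement of $n$ copies and diagonalize $X$ in (\ref{canon}). The
outcome then consists of independent centered normal variables $y_j$, with
variance $1+x_j$ under $p$ and variance $1$ under $q$. Set
$\lambda=\min(1,\lambda_{\min}(I+\Theta))>0$. Since $\|R\|\le1$, we have
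$1+x_j\ge\lambda$ and $\sum_jx_j^2\le n\|\Theta\|_2^2$. The log-likelihood ratio
is
\[
L=\log\frac pq=\frac12\sum_j\Big(\frac{x_j}{1+x_j}\,y_j^2-\log(1+x_j)\Big).
\]
For $s\in[0,1]$ let $p_s$ be the density proportional to $p^sq^{1-s}$. Under
$p_s$ the $y_j$ are again independent and centered normal, with variances
between $1$ and $1+x_j$. Hence
\begin{equation}\label{var}
\operatorname{Var}_{p_s}L\le nv,\qquad v=1+\|\Theta\|_2^2/(2\lambda^2),
\end{equation}
uniformly over all measurements. Write $D=D(p\|q)$ and $C=C(p,q)$. Jensen's
inequality and (\ref{KL}) give $C\le D\le nv$.

\emph{Asymmetric testing.} Let $u=(nv/\varepsilon)^{1/2}$, and decide for $V$ if
$L\ge D-u$. By (\ref{var}) and Chebyshev's inequality this test has level
$\varepsilon$, and its error of the second kind is at most $e^{-D+u}$.
Conversely, let $\varphi$ be the probability of deciding for $V$ in any test of
level $\varepsilon$, and let $u=(2nv/(1-\varepsilon))^{1/2}$. Then
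\[
E_q\varphi\ge e^{-D-u}E_p\varphi\mathbf 1\{L\le D+u\}
\ge e^{-D-u}(1-\varepsilon)/2 .
\]
Optimizing over the measurement gives
$\log\beta_n(\varepsilon)=-nD_n+O(n^{1/2})$.

\emph{Symmetric testing.} The minimal sum of errors is $\int\min(p,q)$, which is
at most $e^{-C}$. The maximum in (\ref{classical}) is attained at some
$s\in(0,1)$, and there $E_{p_s}L=0$. By Jensen's inequality and (\ref{var}),
\[
\int\min(p,q)\ge e^{-C}E_{p_s}e^{-|L|}\ge\exp\big(-C-(nv)^{1/2}\big).
\]
Thus $\log e_n=-nC_n+O(n^{1/2})$.

\emph{Convergence.} A product of Gaussian measurements is Gaussian, so $nD_n$ is
superadditive, and Fekete's lemma gives $D_n\to D_\infty\le v$. For each fixed
$s$, the same argument applies to the supremum of $-\log\int p^sq^{1-s}$ over
measurements of $n$ copies. Taking the supremum over $s$ afterwards gives
$\liminf_nC_n\ge C_\infty$, and hence $C_n\to C_\infty\le v$.
\end{proof}

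\begin{thebibliography}{GRT+26}

\bibitem[ACM+07]{Aud}
K.~M.~R. Audenaert, J.~Calsamiglia, R.~Mu\~noz-Tapia, E.~Bagan, Ll.~Masanes,
A.~Ac\'{\i}n and F.~Verstraete.
Discriminating states: the quantum Chernoff bound.
\emph{Phys. Rev. Lett.} 98:160501, 2007.

\bibitem[BHLP20]{BHLP}
F.~G.~S.~L. Brand\~ao, A.~W. Harrow, J.~R. Lee and Y.~Peres.
Adversarial hypothesis testing and a quantum Stein's lemma for restricted
measurements.
\emph{IEEE Trans. Inform. Theory} 66:5037--5054, 2020.

\bibitem[DJ11]{DJ}
K.~Dykema and K.~Juschenko.
Matrices of unitary moments.
\emph{Math. Scand.} 109:225--239, 2011.

\bibitem[GRT+26]{GRTAL}
F.~Girardi, J.~Rizzo, L.~Turner, G.~Adesso and L.~Lami.
A fully Gaussian quantum Stein's lemma.
arXiv:2609.40307, 2026.

\bibitem[HJ13]{HJ}
R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}, second edition.
Cambridge University Press, 2013.

\bibitem[Hol21]{Hol}
A.~S. Holevo.
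Structure of a general quantum Gaussian observable.
\emph{Proc. Steklov Inst. Math.} 313:70--77, 2021.

\bibitem[HP91]{HP}
F.~Hiai and D.~Petz.
The proper formula for relative entropy and its asymptotics in quantum
probability.
\emph{Comm. Math. Phys.} 143:99--114, 1991.

\bibitem[JNV+20]{JNVWY}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen.
$\mathrm{MIP}^*=\mathrm{RE}$.
arXiv:2001.04383, 2020. Summary in \emph{Comm. ACM} 64(11):131--138, 2021.

\bibitem[Kir93]{Kir}
E.~Kirchberg.
On non-semisplit extensions, tensor products and exactness of group
$C^*$-algebras.
\emph{Invent. Math.} 112:449--489, 1993.

\bibitem[MR20]{MR}
M.~Musat and M.~R{\o}rdam.
Non-closure of quantum correlation matrices and factorizable channels that
require infinite dimensional ancilla.
\emph{Comm. Math. Phys.} 375:1761--1776, 2020.

\bibitem[NS09]{NS}
M.~Nussbaum and A.~Szko{\l}a.
The Chernoff lower bound for symmetric quantum hypothesis testing.
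\emph{Ann. Statist.} 37:1040--1057, 2009.

\bibitem[ON00]{ON}
T.~Ogawa and H.~Nagaoka.
Strong converse and Stein's lemma in quantum hypothesis testing.
\emph{IEEE Trans. Inform. Theory} 46:2428--2433, 2000.

\bibitem[PSS+16]{PSSTW}
V.~I. Paulsen, S.~Severini, D.~Stahlke, I.~G. Todorov and A.~Winter.
Estimating quantum chromatic numbers.
\emph{J. Funct. Anal.} 270:2188--2222, 2016.

\bibitem[SLW18]{SLW}
K.~P. Seshadreesan, L.~Lami and M.~M. Wilde.
R\'enyi relative entropies of quantum Gaussian states.
\emph{J. Math. Phys.} 59:072204, 2018.

\bibitem[TLGA26]{TLGA}
L.~Turner, L.~Lami, M.~Gu\c{t}\u{a} and G.~Adesso.
Optimal discrimination of Gaussian states by Gaussian measurements.
arXiv:2603.12182, 2026.

\bibitem[WPG+12]{Wee}
C.~Weedbrook, S.~Pirandola, R.~Garc\'{\i}a-Patr\'on, N.~J. Cerf, T.~C. Ralph,
J.~H. Shapiro and S.~Lloyd.
Gaussian quantum information.
\emph{Rev. Mod. Phys.} 84:621--669, 2012.

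\end{thebibliography}

\end{document}
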